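\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\tnext}{{\circ}}
\newcommand{\diam}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\lang}{\mathcal L_\diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{From topological to Kripke semantics for intuitionistic temporal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boudou, Di\'eguez, Fern\'andez-Duque and Romero proved that an intuitionistic temporal formula with `next' and `eventually' can be satisfied, or falsified, on a dynamic topological system exactly when it can be on a dynamic poset. We give a short proof from the definitions. The poset consists of finite sets of formulas ordered by inclusion, and its transition function erases one `next'. Neither quasimodels nor a deductive calculus are needed. The same argument shows that, in this language, open dynamical systems and persistent posets also have the same logic.
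\end{abstract}

\section{Introduction}

Intuitionistic temporal logic has two standard kinds of models. One is a poset with a monotone function, where the order describes the growth of information and the function describes the passage of time. The other, more general, is a topological space with a continuous function. The tense `henceforth' tells them apart: the formula $\Box(p\vee q)\to\Box p\vee\diam q$ is valid on posets but fails on the real line \cite{BDFR}. The main theorem of Boudou, Di\'eguez, Fern\'andez-Duque and Romero \cite[Theorem~6]{BDFR} says that `next' ($\tnext$) and `eventually' ($\diam$) cannot tell them apart. This note gives an elementary proof of that theorem.

\paragraph{State-of-the-art.}
The original proof has two stages. The first is Fern\'andez-Duque's reduction of topological models to finite non-deterministic quasimodels \cite{FD}, which rests on labelled trees and simulations between them and the given space. The second \cite[Sections~7--8]{BDFR} restores determinism. It equips the quasimodel with two-sided types, develops operations for restricting types and deleting formulas from them, and unwinds the result into a poset of finite typed paths. The later treatment in \cite{BDF} also proceeds by unwinding quasimodels, and the Kripke completeness of the Hilbert calculus in \cite{DF} is deduced from the unwinding.

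There are also proof-theoretic approaches to the logic of posets: Afshari, Grotenhuis, Leigh and Zenger \cite{AGLZ} prove an ill-founded sequent calculus complete by proof search, and Men\'endez Turata \cite{Menendez} gives a cyclic calculus. To obtain the theorem from such a calculus one needs its completeness for posets as well as its soundness for spaces. See Zenger \cite{Zenger} for a recent account of the area.

\paragraph{Our contribution.}
We pass from a space to a poset in one step. A world is a finite set of formulas that are true at some point $x$, closed under two witnessing conditions; we call it a \emph{certificate} for $x$. For each certificate $\Gamma$ for $x$, an induction on $\varphi$ gives
\[
\varphi\in\Gamma\quad\Longrightarrow\quad
\varphi\text{ holds at the world }\Gamma\quad\Longrightarrow\quad
\varphi\text{ holds at the point }x,
\]
and the theorem follows. Topology enters this induction once: finitely many formulas true at $x$ remain true on a neighbourhood of $x$. The transition is a function from the outset, so there is nothing to unwind. No result of the papers above is used.

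Several ingredients have precedents. Certificates are a finite, one-sided variant of Hintikka sets, whose use for intuitionistic logic is standard \cite{Fitting}. Decomposing formulas under a prefix $\tnext^n$ is familiar from temporal sequent calculi \cite{KW,KI,AGLZ}, and bounding the interpretation of a formula from both sides is familiar from semantic cut elimination \cite{Okada}. The idea that a world should carry only finitely many positive obligations, and forget them once they are met, is already in the terminal paths of \cite{BDFR}. What we add is that such worlds can be read directly off the space and ordered by inclusion, with the second implication above replacing all bookkeeping for false formulas.

\paragraph{Layout.}
Section~\ref{SecSem} fixes the definitions. Section~\ref{SecCert} introduces certificates, and Section~\ref{SecCons} proves the theorem. Section~\ref{SecOpen} is a supplement on open maps, and Section~\ref{SecConc} discusses the limits of the construction.

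\section{Syntax and semantics}\label{SecSem}

The `henceforth'-free language $\lang$ is generated by
\[
\varphi,\psi ::= \bot \mid p \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\to\psi \mid \tnext\varphi \mid \diam\varphi,
\]
with $p$ ranging over a countable set of variables. We write $\neg\varphi$ for $\varphi\to\bot$, and $\tnext^n\varphi$ for $\varphi$ preceded by $n\geq 0$ copies of $\tnext$.

\begin{definition}
A \emph{dynamical system} is a topological space $X$ with a continuous function $S\colon X\to X$. A \emph{model} on it assigns an open set $\val p$ to each variable. The assignment extends to $\lang$ by $\val\bot=\varnothing$ and
\begin{align*}
\val{\varphi\wedge\psi}&=\val\varphi\cap\val\psi, &
\val{\tnext\varphi}&=S^{-1}\val\varphi,\\
\val{\varphi\vee\psi}&=\val\varphi\cup\val\psi, &
\val{\diam\varphi}&=\textstyle\bigcup_{k\geq 0}S^{-k}\val\varphi,\\
\val{\varphi\to\psi}&=\operatorname{int}\big((X\setminus\val\varphi)\cup\val\psi\big).
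\end{align*}
We write $x\models\varphi$, and call $\varphi$ \emph{true at $x$}, when $x\in\val\varphi$.
\end{definition}

Since $S$ is continuous, every $\val\varphi$ is open. A formula is \emph{satisfiable} (\emph{falsifiable}) over a class of systems if it is true (not true) at some point of some model on a system in the class.

A \emph{dynamic poset} is a poset $(W,\peq)$ with a monotone function from $W$ to $W$. We regard it as a dynamical system by taking the upward closed sets as the open sets. The clause for implication then becomes Kripke's: $\varphi\to\psi$ is true at $w$ if and only if $\psi$ is true at every $v\seq w$ at which $\varphi$ is true.

\section{Certificates}\label{SecCert}

Fix a model $\mathcal M$ on a dynamical system $(X,S)$.

\begin{definition}\label{DefCert}
A \emph{certificate} for $x\in X$ is a finite set $\Gamma\subseteq\lang$ such that, for all $n\geq 0$:
\begin{enumerate}[label=(\alph*)]
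\item\label{CTrue} every member of $\Gamma$ is true at $x$;
\item\label{CBin} if $\tnext^n(\psi\star\theta)\in\Gamma$, where $\star\in\{\wedge,\vee,\to\}$, then each of $\tnext^n\psi$, $\tnext^n\theta$ that is true at $x$ belongs to $\Gamma$;
\item\label{CDiam} if $\tnext^n\diam\psi\in\Gamma$, then $\tnext^{n+k}\psi\in\Gamma$ for some $k\geq 0$.
\end{enumerate}
The \emph{shift} of $\Gamma$ is $\sigma\Gamma=\{\varphi:\tnext\varphi\in\Gamma\}$.
\end{definition}

The empty set is a certificate for every point, and a finite union of certificates for $x$ is a certificate for $x$. We need two further facts.

\begin{lemma}\label{LemShift}
If $\Gamma$ is a certificate for $x$, then $\sigma\Gamma$ is a certificate for $S(x)$.
\end{lemma}

\begin{proof}
We have $\varphi\in\sigma\Gamma$ iff $\tnext\varphi\in\Gamma$, and $S(x)\models\varphi$ iff $x\models\tnext\varphi$. Hence $\sigma\Gamma$ is finite and satisfies \ref{CTrue}, and conditions \ref{CBin} and \ref{CDiam} for $\sigma\Gamma$ at $n$ are those for $\Gamma$ at $n+1$.
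\end{proof}

\begin{lemma}\label{LemExtend}
Every finite set of formulas true at $x$ is contained in a certificate for $x$.
\end{lemma}

\begin{proof}
By taking unions, it suffices to treat a single formula. We show by induction on $\varphi$, for all $n$ at once, that if $x\models\tnext^n\varphi$ then some certificate for $x$ contains $\tnext^n\varphi$.

The case $\varphi=\bot$ is vacuous. For $\varphi=p$, take $\{\tnext^np\}$. For $\varphi=\tnext\psi$, apply the induction hypothesis to $\psi$ and $n+1$. For $\varphi=\psi\star\theta$, the induction hypothesis gives a certificate containing each true formula among $\tnext^n\psi$ and $\tnext^n\theta$; take their union and add $\tnext^n\varphi$. For $\varphi=\diam\psi$, choose $k$ with $x\models\tnext^{n+k}\psi$, and add $\tnext^n\varphi$ to a certificate containing $\tnext^{n+k}\psi$.
\end{proof}

\section{Conservativity for `next' and `eventually'}\label{SecCons}

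We now turn to the result of \cite{BDFR}.

\begin{theorem}\label{TheoMain}
Dynamical systems and dynamic posets have the same satisfiable $\lang$-formulas and the same falsifiable $\lang$-formulas.
\end{theorem}

The poset we use is made of all the certificates of $\mathcal M$.

\begin{definition}
Let $W$ be the set of all $\Gamma$ that are certificates for at least one point of $X$. The \emph{certificate model} of $\mathcal M$ is $(W,\subseteq,\sigma)$, with $p$ true at $\Gamma$ if and only if $p\in\Gamma$. We denote truth in this model by $\Vdash$.
\end{definition}

By Lemma~\ref{LemShift}, $\sigma$ maps $W$ into $W$. It preserves inclusion, and each variable is true on an upward closed set. So this is a model on a dynamic poset.

\begin{lemma}\label{LemTruth}
For every $\varphi\in\lang$, every $x\in X$ and every certificate $\Gamma$ for $x$:
\begin{enumerate}[label=(\arabic*)]
\item\label{TOne} if $\varphi\in\Gamma$, then $\Gamma\Vdash\varphi$;
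\item\label{TTwo} if $\Gamma\Vdash\varphi$, then $x\models\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims, for all $x$ and $\Gamma$, by induction on $\varphi$.
\medskip

\noindent($\varphi=p$ or $\varphi=\bot$) \ Both claims follow from \ref{CTrue} and the definition of $\Vdash$.
\medskip

\noindent($\varphi=\psi\wedge\theta$ or $\varphi=\psi\vee\theta$) \ If $\varphi\in\Gamma$, then by \ref{CTrue} and \ref{CBin}, $\Gamma$ contains both conjuncts, respectively at least one disjunct. Claim \ref{TOne} follows by the induction hypothesis. Claim \ref{TTwo} is immediate from the induction hypothesis.
\medskip

\noindent($\varphi=\tnext\psi$ or $\varphi=\diam\psi$) \ By Lemma~\ref{LemShift}, $\sigma^k\Gamma$ is a certificate for $S^k(x)$. Thus for every $k\geq 0$ the induction hypothesis gives
\[
\tnext^k\psi\in\Gamma\quad\Longrightarrow\quad
\sigma^k\Gamma\Vdash\psi\quad\Longrightarrow\quad
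S^k(x)\models\psi.
\]
With $k=1$, these are the two claims for $\tnext\psi$. For $\diam\psi$, claim \ref{TOne} follows from \ref{CDiam} and the first implication, and claim \ref{TTwo} from the second.
\medskip

\noindent($\varphi=\psi\to\theta$) \ For \ref{TOne}, let $\varphi\in\Gamma$, and let $\Delta\in W$ satisfy $\Delta\supseteq\Gamma$ and $\Delta\Vdash\psi$. Choose $y$ for which $\Delta$ is a certificate. Then $y\models\psi$ by the induction hypothesis, and $y\models\psi\to\theta$ by \ref{CTrue}, so $y\models\theta$. By \ref{CBin} we get $\theta\in\Delta$, and by the induction hypothesis $\Delta\Vdash\theta$. Hence $\Gamma\Vdash\varphi$.

For \ref{TTwo}, let $\Gamma\Vdash\varphi$. Since $\Gamma$ is finite, the set
\[
U_\Gamma=\{y\in X: y\models\gamma\text{ for all }\gamma\in\Gamma\}
\]
is open, and it contains $x$ by \ref{CTrue}. Suppose that $y\in U_\Gamma$ and $y\models\psi$. By Lemma~\ref{LemExtend} there is a certificate $\Delta\supseteq\Gamma\cup\{\psi\}$ for $y$. The induction hypothesis gives $\Delta\Vdash\psi$. As $\Gamma\Vdash\psi\to\theta$, we get $\Delta\Vdash\theta$, and the induction hypothesis gives $y\models\theta$. Thus $U_\Gamma\subseteq(X\setminus\val\psi)\cup\val\theta$, and so $x\models\varphi$.
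\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoMain}]
Dynamic posets are dynamical systems, which gives one direction. For the other, let $x$ be a point of any model $\mathcal M$. If $x\models\varphi$, then some certificate $\Gamma$ for $x$ contains $\varphi$ by Lemma~\ref{LemExtend}, and $\Gamma\Vdash\varphi$ by Lemma~\ref{LemTruth}\ref{TOne}. If $x\not\models\varphi$, then $\varnothing\nVdash\varphi$ by Lemma~\ref{LemTruth}\ref{TTwo}, because $\varnothing$ is a certificate for $x$.
\end{proof}

\section{Open systems}\label{SecOpen}

A dynamical system is \emph{open} if its function sends open sets to open sets, and an open dynamic poset is called \emph{persistent}. Certificates also give the analogue of Theorem~\ref{TheoMain} for these two classes, of which we know no earlier proof.

\begin{proposition}\label{PropOpen}
Open dynamical systems and persistent posets have the same satisfiable $\lang$-formulas and the same falsifiable $\lang$-formulas.
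\end{proposition}

\begin{proof}
Suppose that the system underlying $\mathcal M$ is open. Order $W\times\mathbb N$ by setting $(\Gamma,n)\peq(\Delta,m)$ iff $\Gamma\subseteq\Delta$ and $n=m$. The function $(\Gamma,n)\mapsto(\Gamma,n+1)$ is monotone and sends upward closed sets to upward closed sets, so we have a persistent poset. Let $p$ be true at $(\Gamma,n)$ iff $\tnext^np\in\Gamma$. We claim that for all $n$ and every certificate $\Gamma$ for a point $x$,
\[
\tnext^n\varphi\in\Gamma\quad\Longrightarrow\quad
(\Gamma,n)\Vdash\varphi\quad\Longrightarrow\quad
S^n(x)\models\varphi.
\]
We use induction on $\varphi$. Variables, $\bot$, $\wedge$ and $\vee$ are treated as in Lemma~\ref{LemTruth}, with \ref{CBin} applied at $n$ instead of $0$. For $\tnext\psi$, use the induction hypothesis at $n+1$. For $\diam\psi$, use \ref{CDiam} and the induction hypothesis at $n+k$.

Let $\varphi=\psi\to\theta$. Suppose that $\tnext^n\varphi\in\Gamma\subseteq\Delta$, where $\Delta$ is a certificate for $y$ and $(\Delta,n)\Vdash\psi$. Then $\varphi$ and $\psi$ are true at $S^n(y)$, hence so is $\theta$. By \ref{CBin}, $\tnext^n\theta\in\Delta$, so $(\Delta,n)\Vdash\theta$. This proves the first implication. For the second, suppose that $(\Gamma,n)\Vdash\varphi$, and let $y\in U_\Gamma$ satisfy $S^n(y)\models\psi$. Take a certificate $\Delta\supseteq\Gamma\cup\{\tnext^n\psi\}$ for $y$. Then $(\Delta,n)\Vdash\psi$, so $(\Delta,n)\Vdash\theta$, so $S^n(y)\models\theta$. Since $S$ is open, $S^n[U_\Gamma]$ is an open neighbourhood of $S^n(x)$, and therefore $S^n(x)\models\varphi$.

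The case $n=0$ of the claim yields the proposition just as Lemma~\ref{LemTruth} yielded Theorem~\ref{TheoMain}.
\end{proof}

\section{Concluding Remarks}\label{SecConc}

The certificate model is countable and does not depend on a chosen formula. It satisfies every formula that $\mathcal M$ satisfies, and its least world $\varnothing$ falsifies every formula that $\mathcal M$ falsifies. One cannot ask in addition that each point of $\mathcal M$ be matched by a world with exactly the same true formulas, as the following example, adapted from \cite{FD}, shows.

\begin{example}
Take $X=\mathbb R$, $S(x)=2x$ and $\val p=(1,\infty)$. At $0$, all the formulas $\tnext^n\neg p$ are true, but $\neg\diam p$ is not, since $\val{\diam p}=(0,\infty)$. This cannot happen at a world of a dynamic poset, where all the $\tnext^n\neg p$ would persist to every greater world. A certificate for $0$ contains only finitely many of them. For instance, $\{\tnext^i\neg p:i\leq n\}$ can be enlarged by $\tnext^{n+2}p$ to a certificate for $2^{-n-1}$, at which $\diam p$ holds.
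\end{example}

In the same example $\neg p\vee\diam p$ is true at every real number, yet it fails at the world $\varnothing$. So the construction does not preserve truth throughout a model, in keeping with the failure of Theorem~\ref{TheoMain} once a universal modality is added \cite{FD}.

Finally, our argument gives no effective bounds, whereas the finite quasimodels of \cite{FD} also provide a decision procedure. In particular we do not address the questions in \cite{BDFR} on computable enumerability over open systems and over persistent posets. For $\lang$, however, Proposition~\ref{PropOpen} shows that they are a single question.

\begin{question}
Is the common $\lang$-logic of open dynamical systems and persistent posets computably enumerable?
\end{question}

\end{document}
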